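\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\Lval}{\lang_{\mathrm{val}}}
\newcommand{\Lring}{\lang_{\mathrm{ring}}}
\newcommand{\ns}[1]{{}^{*}#1}
\newcommand{\eps}{\epsilon_{\star}}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\VF}{VF}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\VG}{VG}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\newtheorem{theorem}{Theorem}[section]
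\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Divergence of positive integrals is Diophantine]{Divergence of positive integrals is Diophantine: descent and transfer between Archimedean and non-Archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C98, 11U09; Secondary 11S40, 14B05, 14E18, 03H05}
\keywords{Descent for integrability, transfer principle, existential definability, loci of integrability, $K$-index, pushforward measures}

\begin{document}

\begin{abstract}
Cluckers and Stout proved that the integrability index of an existentially definable $p$-adic function cannot increase in a field extension. They asked for its limit over large fields and for a link with complex invariants. We consider all non-negative functions built from absolute values of polynomials and existential conditions by monotone operations of moderate growth, integration and suprema. We show that the locus where such a function is infinite is defined by one existential formula, uniformly in local fields of characteristic zero or large characteristic. With a suitable reading of the cut-offs this includes $\RR$ and $\CC$. We obtain descent for a class of functions closed under integration, and a transfer principle between complex and $p$-adic integrals. As applications, we answer the question of Cluckers and Stout, and a question of Glazer, Hendel and Sodin on pushforward measures.
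\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How does the convergence of an integral over a local field $K$ depend on $K$? In characteristic zero, the integral of $\abs{x^2+1}^{-1}$ over a large ball is infinite exactly when $-1$ is a square in $K$. We show that this example is typical of integrals in which no cancellation occurs. Divergence over $K$ is equivalent to the solubility in $K$ of a system of polynomial equations, and the same system serves for the real, the complex and the $p$-adic numbers.

Our starting point is the work of Cluckers and Stout \cite{CS}. They showed that integrability of existentially definable functions descends from a $p$-adic field to its $p$-adic subfields. Two problems are left open there. First, their existential functions are not stable under integration \cite[\S7.2]{CS}, so their descent theorem cannot be applied to functions which are themselves fibre integrals. Second, they ask what becomes of their invariants over larger and larger fields, and whether the limits are complex invariants \cite[\S7.4]{CS}. We address both.

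\subsection{}
The basic examples come from counting points. Let $f\in\ZZ[x_1,\dots,x_m]$, and let $K$ be a $p$-adic field with valuation ring $\cO_K$ and uniformizer $\pi$. Up to normalization, the coefficients of the Poincar\'e series and of the Serre--Poincar\'e series of $f$ are the values at $w=\pi^n$ of
\begin{gather*}
\vol\{x\in\cO_K^m : \abs{f(x)}\le\abs{w}\},\\
\vol\{x\in\cO_K^m : \exists y\in\cO_K^m\,(f(y)=0\wedge \abs{x-y}\le\abs{w})\},
\end{gather*}
see \cite{Den84}. Both have evident complex analogues, namely the volume of a sublevel set and the volume of a tube. In these two cases one can compare the $p$-adic and complex rates of decay, because one can compute them. The first is governed by the log canonical threshold \cite{VZ08}, and the second by the dimension \cite{Oes82}.

Now let $g$ be a polynomial map to $K^m$, and consider
\begin{equation}\label{eq:example}
\int_{K^m}\Big(\sup_{w\neq 0}\ \abs{w}^{-m}\vol\{x\in\cO_K^n : \abs{g(x)-y}\le\abs{w}\}\Big)^{s}\,dy .
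\end{equation}
Here an integral, a supremum, a real power and another integral are nested. The convergence of such an expression can no longer be read off from one log resolution of the integrand. Our results compare different fields directly, for any depth of nesting.

\subsection{}
A \emph{positive term} is an expression built from
\[
\abs{P},\qquad \abs{P}^{-1},\qquad [P=0],\qquad [\cO(P)],\qquad [\neg\cO(P)],
\]
where $P$ is a polynomial over $\ZZ$ and brackets denote characteristic functions. One may integrate over a variable, take the supremum over a variable, and apply any non-decreasing function $h$ satisfying $h(2t)\le c\,h(t)$ for some constant $c$. The last operation includes sums, products, minima, positive real powers and $\log(1+t)$. See Section~\ref{sec:terms} for details.

A positive term $F(x)$ in $n$ variables defines a function $F_K\colon K^n\to[0,\infty]$ for each non-Archimedean local field $K$. The class is closed under integration by construction. It contains \eqref{eq:example}, and it contains $\abs{f}^s$ for every $s>0$ and every function $f$ whose graph is existentially definable in $\Lval=\Lring\cup\{\cO\}$.

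\begin{theorem}[Divergence loci are existential]\label{th:intro-locus}
For every positive term $F(x)$ there are an existential $\Lval$-formula $\varphi(x)$ and an integer $p_0$ such that
\[
\{a\in K^n : F_K(a)=\infty\}=\varphi(K)
\]
for every non-Archimedean local field $K$ of characteristic zero or greater than $p_0$. In particular, if $L$ is a finite extension of such a field $K$, if $a\in K^n$ and if $F_L(a)<\infty$, then $F_K(a)<\infty$.
\end{theorem}

In characteristic zero there is no restriction on the residue characteristic or on the ramification. Coefficients from $K$ are allowed, since they can be included in $a$.

\subsection{}
Call a term \emph{$\cO$-positive} if $[\neg\cO(P)]$ does not occur in it. Such a term makes sense over any local field $K$. For $R\ge1$ we read $\cO(P)$ as $\abs{P}_K\le R$, and we write $F_{K,R}$ for the resulting function. Here $\abs{\cdot}_K$ is normalized by the Haar measure, so that $\abs{z}_\CC=z\bar z$.

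\begin{theorem}[Transfer]\label{th:intro-transfer}
For every $\cO$-positive term $F(x)$ there are an affine scheme $W$ of finite type over $\ZZ$, a morphism $W\to\bA^n$ and an integer $p_0$ with the following property. Let $K$ be a local field, Archimedean or not, of characteristic zero or greater than $p_0$, and let $a\in K^n$. Then $F_{K,R}(a)=\infty$ for some $R$ if and only if $a$ lies in the image of $W(K)$.
\end{theorem}

If $F$ has no free variables, say that $F$ \emph{converges over $K$} when $F_{K,R}<\infty$ for all $R$.

\begin{corollary}\label{cor:intro}
For every $\cO$-positive term $F$ without free variables there is a number field $k$ such that the following are equivalent.
\begin{enumerate}
\item $F$ converges over $\CC$.
\item $F$ converges over every local field of characteristic zero.
\item $F$ converges over some local field containing $k$.
\item $F$ converges over $\QQ_p$ for all but finitely many $p$.
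\end{enumerate}
\end{corollary}

These statements come from a quantitative one, Theorem~\ref{th:comparison}, which compares the values of a term over two fields up to constant factors.

\subsection{}\label{sec:intro-index}
We turn to the limits considered by Cluckers and Stout. Let $f=(f_K\colon X_K\to K)_K$ be a function whose graph is given by an existential $\Lval$-formula. For $s>0$ the integral $I^s=\int_X\abs{f}^s\,dx$ is a positive term. The \emph{$K$-index} $\ind^K_X(\abs{f})$ is the supremum of those $s>0$ for which $I^s_K<\infty$, with $\sup\emptyset=0$.

Strict inequalities may occur in the definition of $f$, so we need a complex reading of $\neg\cO$ as well. For any positive term $F$ without free variables, let $F_{\CC,R,S}$ be its value over $\CC$ when $\cO(P)$ is read as $\abs{P}_\CC\le R$ and $\neg\cO(P)$ as $\abs{P}_\CC\ge S$. Say that $F$ \emph{converges over $\CC$} if for every $R$ there is an $S$ with $F_{\CC,R,S}<\infty$. Let $\ind^\CC_X(\abs{f})$ be the supremum of those $s>0$ for which $I^s$ converges over $\CC$. For example, if $f$ is the reciprocal of a polynomial, restricted to the open unit polydisc, then this is the log canonical threshold of that polynomial at the origin.

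\begin{theorem}[The limit of the $K$-index]\label{th:intro-index}
Let $f$ be as above.
\begin{enumerate}
\item As $K$ runs over all $p$-adic fields, for all $p$, the index $\ind^K_X(\abs{f})$ takes finitely many values.
\item For every $p$ there is a finite extension $K_1$ of $\QQ_p$ such that $\ind^L_X(\abs{f})=\ind^{K_1}_X(\abs{f})$ for all finite extensions $L$ of $K_1$.
\item There is a number field $k$ such that, for all sufficiently large $p$ and all $p$-adic fields $K$,
\[
\ind^K_X(\abs{f})\ge\ind^\CC_X(\abs{f}),
\]
with equality whenever $K$ contains $k$.
\end{enumerate}
\end{theorem}

Our second application uses nested terms like \eqref{eq:example}. Let $\phi\colon X\to Y$ be a morphism of smooth varieties over $\QQ$, such that each component of $X$ dominates a component of $Y$. Glazer, Hendel and Sodin \cite{GHS} introduced the exponent $\eps(\phi_K)$. It is the supremum of those $\epsilon\ge0$ such that every smooth compactly supported measure on $X(K)$ pushes forward to a measure with $L^{1+\epsilon}$ density. They ask whether $\eps(\phi_\CC)$ is the minimum of $\eps(\phi_K)$ over all $p$-adic fields $K$ \cite[\S1.3.1]{GHS}. The answer is yes.

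\begin{theorem}\label{th:intro-push}
There is a number field $k$ such that $\eps(\phi_K)\ge\eps(\phi_\CC)$ for every local field $K$ of characteristic zero, with equality whenever $K$ contains $k$.
\end{theorem}

\subsection{}
The transfer principles of motivic integration \cite{CL10,CGH14,CGH18} compare non-Archimedean local fields with isomorphic residue fields of large characteristic. They allow signs and additive characters, and they describe loci of integrability and of boundedness as zero loci of motivic exponential functions. Approximate suprema are treated in \cite{CGH18}, and small residue characteristics in \cite{CH18}. There is a parallel theory over the reals \cite{CM11}. Comparisons between Archimedean and $p$-adic fields have usually been obtained by proving the same geometric criterion on both sides. This is the case for bounded pushforward densities \cite{AA16,GHS} and for the condition $\eps=\infty$ \cite{GHS}.

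We use instead the natural valuation on an ultrapower $\ns{K}$ of $K$, whose valuation ring consists of the finite elements. This valuation is classical. Hrushovski and Kazhdan suggested in the introduction of \cite{HK06} that it should connect $p$-adic integration with the asymptotics of real integrals. Ducros, Hrushovski and Loeser \cite{DHL} used a related valuation to express non-Archimedean integrals as limits of complex ones.

The point for us is that the value group of $\ns{K}$ is \emph{the same group for all $K$}, while its residue field is $K$ itself. We show that the order of magnitude of a positive term at a point of $\ns{K}^n$ is controlled by finitely many valuations of polynomials, and monotonically by finitely many existential formulas. At a standard point these valuations are $0$ or $\infty$, and what remains is an existential condition on $K$. The only substantial input is the quantifier elimination theorem of Pas \cite{Pas89}. The idea that existential formulas are the right source of monotonicity is taken from \cite{CS}, although we do not use the results of that paper.

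\subsection{}
Positivity cannot be dropped (Remark~\ref{rem:sharp}). In particular, we prove nothing about oscillation indices, or about poles that become visible only after a leading term has been subtracted. We also prove nothing in small positive characteristic.

\section{Valued fields and ultrapowers}\label{sec:conventions}

\subsection{Notation and conventions}
A \emph{local field} is $\RR$, $\CC$, or a finite extension of $\QQ_p$ or $\FF_p((t))$. On each local field $K$ we fix a Haar measure, and we define $\abs{\cdot}=\abs{\cdot}_K$ by $\vol(aA)=\abs{a}\vol(A)$. This is a power of an absolute value, and we extend it to the algebraic closure of $K$. In all cases $\abs{a+b}\le4\max(\abs{a},\abs{b})$. There is a constant $c_K\ge1$ such that, for every $r>0$, the interval $[r,c_Kr]$ meets $\abs{K^\times}$ and the ball $B(a,r)=\{b\in K:\abs{b-a}\le r\}$ satisfies
\[
c_K^{-1}r\le\vol B(a,r)\le c_Kr .
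\]
Integrals of non-negative functions are upper integrals, so that no question of measurability arises. For measurable functions they are the usual integrals.

A field with a valuation ring, possibly the trivial one, is an $\Lval$-structure.

\begin{definition}
A \emph{marked local field} is an $\Lval$-structure $\bK=(K,\cO)$, where $K$ is a local field and either $\cO=K$, or $K$ is non-Archimedean and $\cO=\cO_K$. We call these the \emph{trivial} and the \emph{integral} marking.
\end{definition}

Given an integer $p_0$, we call a field \emph{$p_0$-good} if its characteristic is zero or greater than $p_0$.

\subsection{The language $\lang$}
Let $\lang$ be the language with three sorts: a sort $\VF$ with the ring language, a sort $\RF$ with the language $\Lval$, and a sort $\VG$ with the language of ordered groups and a constant $\infty$. It also has function symbols $v\colon\VF\to\VG$ and $\res\colon\VF\to\RF$.

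Let $T$ be the theory of Henselian valued fields $E$ with nontrivial divisible value group $\Gamma$, together with a valuation ring $\cO$ \emph{of the residue field}. The sort $\VG$ is $\Gamma_\infty=\Gamma\cup\{\infty\}$, and $\res$ is the residue map, extended by zero. We write $\fm$ for the maximal ideal of $v$. A model of $T$ is called $p_0$-good if the field $\RF$ is $p_0$-good. Nothing is assumed about the residue characteristic of $\cO$.

For a finite set $\cQ$ of polynomials, $v\cQ(x)$ denotes the tuple $(v(Q(x)))_{Q\in\cQ}$, and similarly for other maps. We use the theorem of Pas in the following form, see \cite{Pas89} and \cite[Thm.~2.1.1]{CL08}. For extra structure on the residue field see also \cite[App.~A]{Rid17}. We have combined it with quantifier elimination for divisible ordered abelian groups.

\begin{theorem}[Pas]\label{th:Pas}
Let $\chi(x,\gamma)$ be an $\lang$-formula, with $x$ of sort $\VF$ and $\gamma$ of sort $\VG$. There are a finite set $\cQ\subseteq\ZZ[x]$, finitely many $\Lval$-formulas $\theta_i$ and quantifier-free $\VG$-formulas $\eta_i$ such that
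\[
\chi(x,\gamma)\leftrightarrow\bigvee_i\big(\theta_i(\ac\cQ(x))\wedge\eta_i(\gamma,v\cQ(x))\big)
\]
holds in every model of $T$ in which $\RF$ has characteristic zero, for every angular component map $\ac$ on that model.
\end{theorem}

Every valued field has an elementary extension with an angular component map, since $\aleph_1$-saturated valued fields have cross-sections \cite{vdD14}.

\begin{lemma}\label{le:prep}
Given finitely many $\lang$-formulas $\chi(x,\gamma)$, there are a finite set $\cQ\subseteq\ZZ[x]$, quantifier-free $\VG$-formulas $\eta_1,\dots,\eta_s$ whose disjunction is always true, and an integer $p_0$, such that the following hold for each given $\chi$ in every $p_0$-good model of $T$.
\begin{enumerate}
\item\label{it:value} For fixed $a$ and $i$, the truth value of $\chi(a,\gamma)$ is the same for all $\gamma$ satisfying $\eta_i(\gamma,v\cQ(a))$.
\item\label{it:rv} If $Q(b)\in Q(a)(1+\fm)$ for all $Q\in\cQ$, then $\chi(a,\gamma)\leftrightarrow\chi(b,\gamma)$.
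\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:Pas} to each $\chi$. Let $\cQ$ contain all polynomials that occur, and let $\eta_1,\dots,\eta_s$ be the atoms of the Boolean algebra generated by the $\VG$-formulas that occur. Both assertions are then clear if $\RF$ has characteristic zero and there is an angular component map. They are $\lang$-sentences, so they hold whenever $\RF$ has characteristic zero. Compactness provides $p_0$.
\end{proof}

The next lemma is a form of the existential Ax--Kochen--Ershov principle.

\begin{lemma}\label{le:constants}
For every existential $\lang$-formula $\varphi(x)$, with $x$ of sort $\VF$, there are an existential $\Lval$-formula $\bar\varphi(x)$ and an integer $p_0$ with the following property. If $E$ is a $p_0$-good model of $T$ and $a$ is a tuple from a subfield of $E$ on which $v$ is trivial, then
\[
E\models\varphi(a)\iff\RF\models\bar\varphi(\res a).
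\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:Pas} to $\varphi$, and add the coordinates $x_i$ to $\cQ$. Suppose that $\RF$ has characteristic zero and that
\begin{equation}\label{eq:const}
v(Q(a))\in\{0,\infty\}\quad\text{for all }Q\in\cQ.
\end{equation}
In an elementary extension with an angular component map we have $\ac Q(a)=Q(\res a)$. Moreover, $v(Q(a))$ is $\infty$ or $0$ according to whether $Q(\res a)$ vanishes or not. Hence $\varphi(a)$ is equivalent to $\bar\varphi(\res a)$, for an $\Lval$-formula $\bar\varphi$ that depends only on $\varphi$.

Let $K\subseteq K'$ be an extension of valued fields of characteristic zero, viewed as $\Lval$-structures. The Hahn fields $K((t^\QQ))\subseteq K'((t^\QQ))$ form an extension of models of $T$. As $\varphi$ is existential, it follows that $\bar\varphi(K)\subseteq\bar\varphi(K')$. By the \L o\'s--Tarski theorem, $\bar\varphi$ is equivalent to an existential formula modulo the theory of valued fields of characteristic zero. Replace $\bar\varphi$ by this formula.

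The assertion that \eqref{eq:const} implies $\varphi(a)\leftrightarrow\bar\varphi(\res a)$ is an $\lang$-sentence. By compactness it holds in all $p_0$-good models, for some $p_0$. Finally, a tuple as in the statement satisfies \eqref{eq:const}.
\end{proof}

\subsection{Ultrapowers of local fields}
Fix a nonprincipal ultrafilter on $\NN$, and write $\ns{A}$ for the ultrapower of a set $A$. Functions extend to ultrapowers, and we keep their names. Elements of $A\subseteq\ns{A}$ are called \emph{standard}. Besides \L o\'s's theorem we only use \emph{underspill}: if an internal condition on $C\in\ns{\NN}$ holds for all infinite $C$, then it holds for some standard $C$.

Let $\mathrm{Fin}\subseteq\ns{\RR}$ be the convex subgroup of finite numbers, and put
\[
\Gamma=\ns{\RR}/\mathrm{Fin}.
\]
This is a nontrivial divisible ordered group. For a local field $K$ and nonzero $a\in\ns{K}$, define
\[
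v(a)=-\log\abs{a}_K+\mathrm{Fin}\in\Gamma .
\]
Thus, for nonzero elements $a\in\ns{K}$ and $a'\in\ns{K'}$ of the ultrapowers of two local fields, $v(a)=v(a')$ means that $C^{-1}\abs{a}\le\abs{a'}\le C\abs{a}$ for some standard $C$.

\begin{lemma}\label{le:ultrapower}
Let $\bK=(K,\cO)$ be a marked local field. Then $(\ns{K},v)$ is a model of $T$ with value group $\Gamma$ and with $\RF=\bK$. If the marking is integral, then $a\in\ns{\cO_K}$ if and only if $v(a)\ge0$ and $\res a\in\cO_K$.
\end{lemma}

\begin{proof}
The inequality $\abs{a+b}\le4\max(\abs{a},\abs{b})$ shows that $v$ is a valuation. It is surjective because every interval $[r,c_Kr]$ meets $\abs{K^\times}$. Its valuation ring consists of the classes of bounded sequences. By local compactness, the limit along the ultrafilter identifies the residue field with $K$.

If a sequence of monic polynomials of fixed degree tends along the ultrafilter to a polynomial with a simple root in $K$, then almost all its members have a root in $K$, and these roots can be chosen to tend to the given one. This follows from the implicit function theorem over $K$, and it shows that $v$ is Henselian. The last assertion holds since $\cO_K$ is compact and open.
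\end{proof}

We write $\ns{\bK}$ for this model. Note that $v$ is trivial on the subfield $K$.

\section{Positive terms}\label{sec:terms}

\begin{definition}
A function $h\colon[0,\infty]^m\to[0,\infty]$ is \emph{moderate} if it is non-decreasing in each variable and there is a real constant $c\ge1$ with $h(2t)\le c\,h(t)$ for all $t$.
\end{definition}

Constants, sums, products (with $0\cdot\infty=0$), maxima and minima are moderate. So are $t^s$ for $s>0$, the function $\log(1+t)$, and the characteristic function $\mathbf 1_\infty$ of $\{\infty\}$.

\begin{definition}
\emph{Positive terms} are the expressions obtained by the following rules.
\begin{enumerate}
\item If $P$ is a polynomial over $\ZZ$, then $\abs{P}$, $\abs{P}^{-1}$, $[P=0]$, $[\cO(P)]$ and $[\neg\cO(P)]$ are positive terms.
\item If $F_1,\dots,F_m$ are positive terms and $h$ is moderate, then $h(F_1,\dots,F_m)$ is a positive term.
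\item If $F$ is a positive term and $y$ is a variable, then $\sup_yF$ and $\int F\,dy$ are positive terms.
\end{enumerate}
A term is \emph{$\cO$-positive} if it has no subterm $[\neg\cO(P)]$. Two terms have the same \emph{shape} if they differ only in the moderate functions used in rule (2).
\end{definition}

\begin{definition}
A marked local field $\bK=(K,\cO)$ is \emph{admissible} for a term $F(x)$ if the marking is integral or $F$ is $\cO$-positive. In that case we define $F_{\bK,R}\colon K^n\to[0,\infty]$, for $R\ge1$, as follows.

The term $[\cO(P)]$ is the characteristic function of the set where $P\in\cO$ and $\abs{P}\le R$. The term $[\neg\cO(P)]$ is that of the set where $P\notin\cO$. The term $\abs{P}^{-1}$ takes the value $0$ where $P=0$. Everything else has its evident meaning, with suprema and integrals taken over $K$.

We say that $F$ \emph{diverges at $a$ over $\bK$} if $F_{\bK,R}(a)=\infty$ for some $R$.
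\end{definition}

All operations are monotone, so $F_{\bK,R}$ is non-decreasing in $R$. For the integral marking it does not depend on $R$, and it is the function $F_K$ of the introduction. For the trivial marking it is $F_{K,R}$. If $K$ is non-Archimedean and $F$ is $\cO$-positive, then $F_K=F_{K,1}$.

\begin{example}\label{ex:formulas}
The characteristic function $[\psi]$ of an existential $\Lval$-formula $\psi$ is a positive term. Indeed, $[P\ne0]=\abs{P}\cdot\abs{P}^{-1}$, and conjunction, disjunction and $\exists$ correspond to $\min$, $\max$ and $\sup$. If $\psi(x,y)$ defines the graph of a function $f$ on $X$, then
\[
I^s=\int_X\abs{f}^s\,dx=\int\Big(\sup_y\,[\psi(x,y)]\cdot\abs{y}\Big)^s dx
\]
is a positive term, and its shape does not depend on $s>0$.
\end{example}

\section{An extension lemma for existential formulas}\label{sec:extension}

\begin{definition}
A \emph{test} in a tuple $x$ of $\VF$-variables is a pair $\tau=(\Phi,\cP)$, where $\Phi$ is a finite set of existential $\lang$-formulas in $x$ and $\cP$ is a finite subset of $\ZZ[x]$.

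Let $E$ and $E'$ be models of $T$ with the same value group, and let $a$ and $a'$ be tuples from $E$ and $E'$. We write $a\preceq_\tau a'$ if $v\cP(a)=v\cP(a')$ and every formula of $\Phi$ which holds for $a$ in $E$ holds for $a'$ in $E'$.
\end{definition}

No map between $E$ and $E'$ is given. They only share their value group.

\begin{lemma}[Extension]\label{le:extension}
For every test $\tau$ in tuples $(x,y)$ there are a test $\tau_1$ in $x$ and an integer $p_0$ with the following property. Let $E$ and $E'$ be $p_0$-good models of $T$ with the same value group, and suppose that $a\preceq_{\tau_1}a'$. Then for every tuple $b$ in $E$ there is a tuple $b'$ in $E'$ with $(a,b)\preceq_\tau(a',b')$.
\end{lemma}

\begin{proof}
Write $\tau=(\Phi,\cP)$. For $\Psi\subseteq\Phi$ and $\gamma=(\gamma_P)_{P\in\cP}$, let $\chi_\Psi(x,\gamma)$ be the formula
\[
\exists y\,\Big(v\cP(x,y)=\gamma\wedge\bigwedge_{\psi\in\Psi}\psi(x,y)\Big).
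\]
Let $\cQ$, $\eta_1,\dots,\eta_s$ and $p_0$ be given by Lemma~\ref{le:prep} for these formulas. Let $\varphi_{\Psi,i}(x)$ be the formula
\[
\exists\gamma\,\big(\chi_\Psi(x,\gamma)\wedge\eta_i(\gamma,v\cQ(x))\big),
\]
which is existential once the quantifiers are moved to the front. Let $\tau_1$ consist of all the $\varphi_{\Psi,i}$ together with $\cQ$.

Suppose that $a\preceq_{\tau_1}a'$, and let $b$ be given. Let $\Psi$ be the set of formulas in $\Phi$ that hold for $(a,b)$, put $\gamma=v\cP(a,b)$, and choose $i$ with $\eta_i(\gamma,v\cQ(a))$. Then $\varphi_{\Psi,i}$ holds for $a$, and hence for $a'$. So $\chi_\Psi(a',\gamma')$ holds in $E'$ for some $\gamma'$ with $\eta_i(\gamma',v\cQ(a'))$.

Since $v\cQ(a')=v\cQ(a)$, we also have $\eta_i(\gamma,v\cQ(a'))$. By Lemma~\ref{le:prep}(\ref{it:value}), $\chi_\Psi(a',\gamma)$ holds in $E'$. Any witness $b'$ is as required.
\end{proof}

\section{Comparison of integrals}\label{sec:comparison}

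\subsection{Integrals in one variable}
In this subsection $y$ is a single variable, and $\cP\subseteq\ZZ[x,y]$ is a finite set containing $y$. Define $P^{[j]}\in\ZZ[x,y]$ by $P(x,y+z)=\sum_jP^{[j]}(x,y)z^j$. For a local field $K$ and $(a,b)\in K^n\times K$, put
\[
\delta(a,b)=\min\left\{\abs*{\frac{P(a,b)}{P^{[j]}(a,b)}}^{1/j} : P\in\cP,\ j\ge1,\ P^{[j]}(a,b)\ne0\right\}.
\]
The set on the right is nonempty because $y\in\cP$. One may think of $\delta(a,b)$ as the distance from $b$ to the roots of the nonzero polynomials $P(a,\cdot)$.

\begin{lemma}\label{le:delta}
There is a constant $c$, depending only on $K$ and $\cP$, such that $\vol\{b\in K:\delta(a,b)\le r\}\le cr$ for all $a\in K^n$ and $r\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\delta(a,b)\le r$, the minimum being attained by $P$ and $j$. Then $P(a,\cdot)$ is not constant. Let $\alpha_1,\dots,\alpha_e$ be its roots in the algebraic closure, with multiplicities. Either $b$ is one of them, or $P^{[j]}(a,b)/P(a,b)$ is the $j$-th elementary symmetric function of the $(b-\alpha_i)^{-1}$. In both cases $\abs{b-\alpha_i}\le c'r$ for some $i$, where $c'$ depends only on $\cP$. The number of roots involved is bounded in terms of $\cP$, and each set $\{b\in K:\abs{b-\alpha}\le c'r\}$ lies in a ball of $K$ of radius $4c'r$.
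\end{proof}

\begin{lemma}\label{le:whitney}
Let $K$ and $K'$ be local fields and let $C\ge1$. There is a constant $C_1$, depending only on $K$, $K'$, $\cP$ and $C$, with the following property. Let $a\in K^n$ and $a'\in K'^n$, and let $f\colon K\to[0,\infty]$ and $f'\colon K'\to[0,\infty]$ be functions. Assume that for every $b\in K$ with $\delta(a,b)>0$ there is a $b'\in K'$ such that all $b''\in B(b',\delta(a,b)/C)$ satisfy
\begin{equation}\label{eq:whitney}
f(b)\le Cf'(b'')\quad\text{and}\quad C^{-1}\delta(a,b)\le\delta(a',b'')\le C\delta(a,b).
\end{equation}
Then $\int_Kf\le C_1\int_{K'}f'$.
\end{lemma}

\begin{proof}
For $j\in\ZZ$ let $A_j=\{b:2^j\le\delta(a,b)<2^{j+1}\}$ and $M_j=\sup_{A_j}f$, with $\sup\emptyset=0$. By Lemma~\ref{le:delta}, the Borel sets $A_j$ cover $K$ up to a null set, and
\[
\int_Kf\le2c\sum_j2^jM_j .
\]
Let $J$ be a finite set of indices with $M_j>0$, and choose real numbers $0<m_j<M_j$ for $j\in J$. Pick $b_j\in A_j$ with $f(b_j)>m_j$. The hypothesis gives a ball $B_j\subseteq K'$ of radius $2^j/C$ on which
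\[
f'\ge m_j/C\quad\text{and}\quad 2^j/C\le\delta(a',\cdot)\le2^{j+1}C .
\]
By the second condition, a point of $K'$ lies in at most $N=2\log_2C+2$ of these balls. Therefore
\[
N\int_{K'}f'\ge\sum_{j\in J}\frac{m_j}{C}\vol(B_j)\ge\frac1{c_{K'}C^2}\sum_{j\in J}2^jm_j .
\]
Taking the supremum over $J$ and the $m_j$ gives the claim with $C_1=2c\,c_{K'}C^2N$.
\end{proof}

\subsection{Arbitrary terms}
The following proposition is the key technical result.

\begin{proposition}\label{prop:key}
For every positive term $F(x)$ there are a test $\tau$ and an integer $p_0$, depending only on the shape of $F$, with the following property. Let $\bK$ and $\bK'$ be $p_0$-good marked local fields which are admissible for $F$. Let $a\in\ns{K}^n$ and $a'\in(\ns{K'})^n$ satisfy $a\preceq_\tau a'$. Then for every standard $R\ge1$ there is a standard $C\ge1$ such that
\[
F_{\bK,R}(a)\le C\,F_{\bK',C}(a').
\]
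\end{proposition}

\begin{proof}
We use induction on $F$. Note that the inequality persists when $C$ is increased, even to an infinite value. Note also that $\tau$ and $p_0$ may always be enlarged. We increase $p_0$ without comment whenever Lemma~\ref{le:prep} or \ref{le:extension} is used.

\emph{Basic terms.} For $\abs{P}$, $\abs{P}^{-1}$ and $[P=0]$, take $\tau=(\emptyset,\{P\})$.

For $[\cO(P)]$, take the quantifier-free formula $\varphi$ given by $v(P)\ge0\wedge\cO(\res P)$. If $F_{\bK,R}(a)=1$, then $\varphi(a)$ holds in $\ns{\bK}$, so $\varphi(a')$ holds in $\ns{\bK'}$. If $\bK'$ has the integral marking, this means that $P(a')\in\ns{\cO_{K'}}$, by Lemma~\ref{le:ultrapower}. If it has the trivial marking, this means that $\abs{P(a')}\le C$ for some standard $C$. In both cases $F_{\bK',C}(a')=1$ for some standard $C$.

For $[\neg\cO(P)]$ both markings are integral, and we take the formula $\neg\varphi$.

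\emph{Moderate functions.} For $h(F_1,\dots,F_m)$ take the union of the tests for the $F_i$. It does not depend on $h$. The claim follows from the monotonicity of $h$ and the inequality $h(2^jt)\le c^jh(t)$.

\emph{Suprema.} Let $F=\sup_yG(x,y)$, let $\sigma$ be a test for $G$, and let $\tau$ be obtained from $\sigma$ by Lemma~\ref{le:extension}. For each $b\in\ns{K}$ there is a $b'\in\ns{K'}$ with $(a,b)\preceq_\sigma(a',b')$. By induction, every infinite $C$ satisfies
\[
G_{\bK,R}(a,b)\le C\,G_{\bK',C}(a',b')\le C\,F_{\bK',C}(a').
\]
As $b$ is arbitrary, $F_{\bK,R}(a)\le CF_{\bK',C}(a')$ for every infinite $C$. We conclude by underspill.

\emph{Integrals.} Let $F=\int G(x,y)\,dy$, and let $\sigma=(\Phi,\cP)$ be a test for $G$. Enlarge $\cP$ so that it contains $y$ and the polynomials given by Lemma~\ref{le:prep} for $\Phi$, and so that it is closed under the maps $P\mapsto P^{[j]}$. It stays finite, since these maps lower the degree in $y$ for $j\ge1$. Let $\delta$ be the function attached to $\cP$. Let $\tau$ be obtained from the enlarged test $\sigma$ by Lemma~\ref{le:extension}, and suppose that $a\preceq_\tau a'$.

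Let $C$ be infinite. We claim that the hypothesis of Lemma~\ref{le:whitney} holds in the ultrapower for
\[
f=G_{\bK,R}(a,\cdot),\qquad f'=G_{\bK',C}(a',\cdot).
\]
Take $b\in\ns{K}$ with $\delta(a,b)>0$, and choose $b'$ with $(a,b)\preceq_\sigma(a',b')$. Since $v\cP(a,b)=v\cP(a',b')$, the ratio $\delta(a',b')/\delta(a,b)$ lies between two positive standard numbers. Hence, for any $b''\in B(b',\delta(a,b)/C)$, the number
\[
\varepsilon=\abs{b''-b'}/\delta(a',b')
\]
is infinitesimal.

Let $P\in\cP$. If $P(a',b')=0$, then all $P^{[j]}(a',b')$ vanish, because $\delta(a',b')>0$. In that case $P(a',b'')=0$. Otherwise
\[
\frac{P(a',b'')}{P(a',b')}-1=\sum_{j\ge1}\frac{P^{[j]}(a',b')}{P(a',b')}(b''-b')^j ,
\]
and the $j$-th summand has absolute value at most $\varepsilon^j$. In both cases $P(a',b'')\in P(a',b')(1+\fm)$.

By Lemma~\ref{le:prep}(\ref{it:rv}), the tuples $(a',b')$ and $(a',b'')$ satisfy the same formulas of $\Phi$. It follows that $(a,b)\preceq_\sigma(a',b'')$. Since $C$ is infinite, the first inequality of \eqref{eq:whitney} now follows from the induction hypothesis, and the others from $v\cP(a,b)=v\cP(a',b'')$. This proves the claim.

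The claim is an internal condition on $C$. By underspill it holds for some standard $C$. Represent $a$ and $a'$ by sequences. By \L o\'s's theorem, Lemma~\ref{le:whitney} applies at almost every index, with one and the same constant $C_1$. Hence $F_{\bK,R}(a)\le C_1F_{\bK',C}(a')$, and we replace both constants by their maximum.
\end{proof}

\section{Divergence loci}\label{sec:loci}

We now return to the local fields themselves. For a finite set $\Lambda$ of $\Lval$-formulas, write $\Lambda(\bK,a)$ for the set of those that hold for $a$ in $\bK$.

\begin{theorem}[Comparison]\label{th:comparison}
Let $F(x,y)$ be a positive term, where $y=(y_1,\dots,y_r)$ may be empty. There are a finite set $\Lambda$ of existential $\Lval$-formulas in $x$ and an integer $p_0$, depending only on the shape of $F$, with the following property. Let $\bK$ and $\bK'$ be $p_0$-good marked local fields which are admissible for $F$, and let $a\in K^n$ and $a'\in K'^n$ satisfy
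\[
\Lambda(\bK,a)\subseteq\Lambda(\bK',a').
\]
Then for every $R\ge1$ there is a $C\ge1$ such that for every $b\in K^r$ there is a $b'\in K'^r$ with
\[
F_{\bK,R}(a,b)\le C\,F_{\bK',C}(a',b')\quad\text{and}\quad C^{-1}\abs{b_i}\le\abs{b_i'}\le C\abs{b_i}\ \text{ for all }i .
\]
\end{theorem}

\begin{proof}
Let $\tau$ be the test of Proposition~\ref{prop:key}, with $y_1,\dots,y_r$ added to its polynomials. Let $\tau_1=(\Phi_1,\cP_1)$ be obtained from $\tau$ by Lemma~\ref{le:extension}. Let $\Lambda$ consist of the formulas $\bar\varphi$ of Lemma~\ref{le:constants} for $\varphi\in\Phi_1$, and of the formulas $P=0$ and $P\ne0$ for $P\in\cP_1$. Take $p_0$ large enough for all these results.

The valuation $v$ is trivial on $K$ and on $K'$. Hence the hypothesis implies that $a\preceq_{\tau_1}a'$ in $\ns{\bK}$ and $\ns{\bK'}$. For each $b\in\ns{K}^r$ there is therefore a $b'$ with $(a,b)\preceq_\tau(a',b')$. By Proposition~\ref{prop:key}, the conclusion holds in the ultrapower for every infinite $C$. By underspill it holds there for some standard $C$. All its parameters are then standard, so it holds in $K$ and $K'$ by \L o\'s's theorem.
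\end{proof}

\begin{theorem}\label{th:locus}
For every positive term $F(x)$ there are an existential $\Lval$-formula $\varphi_F(x)$ and an integer $p_0$ such that, for every $p_0$-good marked local field $\bK$ which is admissible for $F$ and every $a\in K^n$,
\[
F\text{ diverges at $a$ over }\bK\iff\bK\models\varphi_F(a).
\]
When $F$ ranges over the terms of a fixed shape, one can keep $p_0$ fixed and take $\varphi_F$ from a finite list.
\end{theorem}

\begin{proof}
Take $\Lambda$ and $p_0$ from Theorem~\ref{th:comparison}, with $y$ empty. Call a subset of $\Lambda$ \emph{divergent} if it equals $\Lambda(\bK,a)$ for some $p_0$-good admissible $\bK$ and some $a$ at which $F$ diverges over $\bK$. Put
\[
\varphi_F=\bigvee_{\Lambda'\text{ divergent}}\ \bigwedge_{\lambda\in\Lambda'}\lambda .
\]
This formula is existential, and it holds wherever $F$ diverges. Conversely, if $\bK'\models\varphi_F(a')$, then $\Lambda(\bK,a)\subseteq\Lambda(\bK',a')$ for some $\bK$, $a$ and $R$ with $F_{\bK,R}(a)=\infty$. Theorem~\ref{th:comparison} gives $F_{\bK',C}(a')=\infty$ for some $C$. The last assertion holds because $\Lambda$ is finite and depends only on the shape.
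\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:intro-locus} and \ref{th:intro-transfer}]
Theorem~\ref{th:intro-locus} is the case of integral markings. Descent follows because $(K,\cO_K)$ is a substructure of $(L,\cO_L)$.

For trivial markings every atomic formula $\cO(P)$ is true, so $\varphi_F$ becomes an existential $\Lring$-formula. Replace each inequation $P\ne0$ by $\exists z\,(Pz=1)$, and write the result as a disjunction of projections of systems of equations. Let $W$ be the disjoint union of the corresponding affine schemes. This proves Theorem~\ref{th:intro-transfer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
If $W_\QQ$ is empty, all four statements hold with $k=\QQ$. Otherwise choose $k$ with $W(k)\ne\emptyset$. Then all four fail, since $k$ embeds in $\CC$ and in infinitely many $\QQ_p$.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{th:intro-locus} is optimal, in that every existential formula $\varphi$ defines the divergence locus of a positive term, namely $\infty\cdot[\varphi]$.

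Subtraction cannot be allowed. The function $1-[\exists y\,(y^2=x)]$ vanishes identically over $\CC$, but has infinite integral over every other local field.
\end{remark}

\section{Limits over large fields}\label{sec:limits}

\subsection{Stabilization for a fixed prime}
Theorem~\ref{th:comparison} applies whenever $\bK$ is a substructure of $\bK'$ and $a'=a$. It also applies in the opposite direction, once the smaller field is large enough.

\begin{lemma}\label{le:stable}
Let $\Lambda$ be a finite set of existential $\Lval$-formulas, $K_0$ a non-Archimedean local field and $a\in K_0^n$. There is a finite extension $K_1$ of $K_0$ such that $\Lambda((L,\cO_L),a)$ is the same for all finite extensions $L$ of $K_1$.
\end{lemma}

\begin{proof}
The valuation of $K_0$ extends uniquely to an algebraic closure. Let $K_1$ contain witnesses for all formulas of $\Lambda$ which hold for $a$ in this algebraic closure.
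\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro-index}, parts \textup{(1)} and \textup{(2)}]
The terms $I^s$ of Example~\ref{ex:formulas} all have the same shape. Let $\Lambda$ be the set given by Theorem~\ref{th:comparison} for this shape. Then $\{s:I^s_K<\infty\}$ depends only on which sentences of $\Lambda$ hold in $(K,\cO_K)$. This proves (1), and (2) follows from Lemma~\ref{le:stable}.
\end{proof}

The same proof works when $f$ is defined with parameters. In a family, it shows that the index takes finitely many values as both the field and the parameters vary.

We also obtain descent for distribution functions. Unlike the index, these detect logarithmic factors.

\begin{corollary}
Let $f\colon X\to\VF$ have an existentially definable graph, with parameters from a $p$-adic field $K_0$. For all finite extensions $K_0\le K\le L$ there is a constant $C$ such that, for all $r>0$,
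\[
\vol\{x\in X_K:\abs{f_K(x)}_K\ge r\}\le C\vol\{x\in X_L:\abs{f_L(x)}_L\ge r/C\}.
\]
There is a finite extension $K_1$ of $K_0$ such that the same holds with $K$ and $L$ interchanged whenever $K\ge K_1$.
\end{corollary}

\begin{proof}
The volume of $\{x\in X:\exists u\,(\cO(u)\wedge w=uf(x))\}$ is a positive term in $w$ and the parameters. Apply Theorem~\ref{th:comparison} with $y=w$, at a point whose absolute value lies in $[r/c_K,r]$. For the second assertion use Lemma~\ref{le:stable} and argue symmetrically.
\end{proof}

\subsection{Large primes and the complex numbers}
In Theorem~\ref{th:intro-transfer} the cut-offs grow in every field. We now keep the true valuation ring on the non-Archimedean side, and we allow $\neg\cO$. Convergence over $\CC$ is understood as in Section~\ref{sec:intro-index}.

\begin{theorem}\label{th:complex}
Let $F$ be a positive term without free variables. There are a monic irreducible polynomial $g\in\ZZ[z]$ and an integer $N$, depending only on the shape of $F$, such that the following holds for every non-Archimedean local field $K$ of residue characteristic greater than $N$. If $F$ converges over $\CC$, then $F_K<\infty$. The converse holds if $g$ has a root in $K$.
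\end{theorem}

\begin{proof}
We first remove the negations. Let $w$ be a new variable, and let $G(w)$ be the $\cO$-positive term obtained from $F$ by replacing each $[\neg\cO(P)]$ with
\[
[\exists u\,(\cO(u)\wedge wuP=1)].
\]
For $w\ne0$ this is the characteristic function of $\abs{P}\ge1/(R\abs{w})$, where $R=1$ for the integral marking. Hence $G_K(\pi)=F_K$ for a uniformizer $\pi$, and $G_K(w)\le F_K$ for $0<\abs{w}<1$. Also $G_{\CC,R}(w)=F_{\CC,R,S}$ with $S=1/(R\abs{w})$. Put
\[
H=\sup_w\ \abs{w}^{-1}\cdot\mathbf 1_\infty(G(w)).
\]
Then $H_{\bK,R}=\infty$ if and only if $G_{\bK,R}(w)=\infty$ for arbitrarily small $w\ne0$. In particular, $H_K=\infty$ implies $F_K=\infty$. Since $F_{\CC,R,S}$ is non-increasing in $S$, the term $F$ fails to converge over $\CC$ if and only if $H$ diverges over $(\CC,\CC)$.

Let $\varphi_G(w)$ and $\varphi_H$ be given by Theorem~\ref{th:locus}, and let $\sigma$ be the existential sentence
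\[
\exists w\,\exists z\,\big(wz=1\wedge\neg\cO(z)\wedge\varphi_G(w)\big).
\]
Let $\Omega$ be the algebraic closure of $\QQ(t)$, with an extension of the $t$-adic valuation. The theory of nontrivially valued algebraically closed fields of residue characteristic zero is complete \cite{Rob56}. So an existential sentence which holds in some valued field of residue characteristic zero holds in $\Omega$.

By Puiseux's theorem, $\Omega$ is the directed union of the Henselizations $k(t^{1/e})^h$, where $k$ runs over number fields and $e\ge1$. Each of these is isomorphic to $k(t)^h$. We can therefore choose $k=\QQ[z]/(g)$ such that each of $\sigma$ and $\varphi_H$ holds in $k(t)^h$ if it holds in $\Omega$. For a given shape there are finitely many possible pairs $(\sigma,\varphi_H)$, and we choose one $k$ for all of them.

Let $M$ be a nontrivially valued Henselian field of residue characteristic zero in which $g$ has a root. For each nonzero $t'$ in its maximal ideal there is an embedding of valued fields $k(t)^h\to M$ with $t\mapsto t'$. By compactness, a sentence which holds in all such $M$ holds in all local fields of large residue characteristic in which $g$ has a root. We now make three observations, in which $K$ has sufficiently large residue characteristic.

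\begin{enumerate}
\item[(a)] \emph{If $\sigma$ fails in $\Omega$, then $F_K<\infty$.} Indeed, $\sigma$ then fails in all valued fields of residue characteristic zero, and hence in $K$ by compactness. In particular $\varphi_G(\pi)$ fails, so $F_K=G_K(\pi)<\infty$.

\item[(b)] \emph{If $\sigma$ holds in $\Omega$, then $F_K=\infty$ whenever $g$ has a root in $K$, and $F$ does not converge over $\CC$.} Let $w_0\in k(t)^h$ be a witness for $\sigma$. It is nonzero, and $w_0/t$ lies in the valuation ring. The above embeddings show that every $M$ satisfies the following sentence: for each nonzero $t'$ in the maximal ideal there is a nonzero $w\in t'\cO$ with $\varphi_G(w)$. So this sentence holds in $K$, whence $H_K=\infty$ and $F_K=\infty$.

Take one such $K$ of characteristic zero. Then $H_{K,1}=H_K=\infty$, so $\varphi_H$ holds in $(K,K)$. As an abstract field, $K$ embeds in $\CC$. Hence $\varphi_H$ holds in $(\CC,\CC)$.

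\item[(c)] \emph{If $F$ does not converge over $\CC$, then $\sigma$ holds in $\Omega$.} Indeed, $\varphi_H$ holds in $(\CC,\CC)$, hence in $\Omega$, in $k(t)^h$ and in every $M$. So $H_K=\infty$, and thus $F_K=\infty$, whenever $g$ has a root in $K$. Now apply (a).
\end{enumerate}

By (b) and (c), $F$ converges over $\CC$ exactly when $\sigma$ fails in $\Omega$. The theorem follows from (a) and (b). Only finitely many sentences occur for a given shape, so $N$ depends only on the shape.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro-index}, part \textup{(3)}]
Apply Theorem~\ref{th:complex} to the terms $I^s$, which have the same shape, and take $k=\QQ[z]/(g)$.
\end{proof}

\subsection{Application to pushforward measures}

\begin{proof}[Proof of Theorem~\ref{th:intro-push}]
Cover $X$ by finitely many affine open sets $U$ with the following data: a closed embedding $U\subseteq\bA^N$, an \'etale map $u\colon U\to\bA^n$, and an \'etale map to $\bA^m$ from an open subset of $Y$ containing $\phi(U)$. Let $g\colon U\to\bA^m$ be the composite of the last map with $\phi$. After scaling, $U$, $u$ and $g$ are given by polynomials over $\ZZ$. Let $\mu_R$ be the restriction of the measure $\abs{u^*dx}$ to the compact set $\{z\in U(K):\abs{z_i}\le R\text{ for all }i\}$, and put $\nu_R=g_*\mu_R$.

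Every smooth compactly supported measure on $X(K)$ is dominated by a multiple of a finite sum of measures $\mu_R$. Conversely, each $\mu_R$ is dominated by a smooth compactly supported measure. Moreover, \'etale maps are local analytic isomorphisms, so they preserve and reflect the property that a positive compactly supported measure has an $L^s$ density. Hence $\eps(\phi_K)$ is the supremum of those $\epsilon>0$ such that $\nu_R$ has an $L^{1+\epsilon}$ density for all $U$ and $R$.

Fix $U$, and let $\psi(x,y,w)$ be the formula
\[
\exists z\,\exists e\,\Big(z\in U\wedge u(z)=x\wedge g(z)=y+we\wedge\bigwedge_i\cO(z_i)\wedge\bigwedge_j\cO(e_j)\Big).
\]
For $s>1$ consider the $\cO$-positive terms
\[
V(y,w)=\int[\psi]\,dx,\qquad M(y)=\sup_w\,\abs{w}^{-m}V(y,w),\qquad F^s=\int M(y)^s\,dy .
\]
Let $d$ bound the cardinality of the fibres of $u$. For $w\ne0$, let $D$ be the polydisc with centre $y$ and radius $R\abs{w}$. By the change of variables formula,
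\[
V_{K,R}(y,w)\le\nu_R(D)\le d\,V_{K,R}(y,w).
\]
So $M_{K,R}$ agrees, up to constant factors, with the Hardy--Littlewood maximal function of $\nu_R$.

If $\nu_R$ has an $L^s$ density, then $M_{K,R}\in L^s$ by the maximal theorem. Conversely, if $M_{K,R}\in L^s$, then the averages of $\nu_R$ over shrinking polydiscs are bounded in $L^s$. They converge weakly to $\nu_R$, which therefore has an $L^s$ density. Thus $F^s$ converges over $K$ if and only if every $\nu_R$ has an $L^s$ density.

The shape of $F^s$ does not depend on $s$. By Theorem~\ref{th:locus}, for all $U$ and $s$ the divergence of $F^s$ over $(K,K)$ is expressed by a member of one finite list of existential $\Lring$-sentences. Such a sentence holds in $\CC$ as soon as it holds in some field of characteristic zero, and it then holds in some number field. Choose a number field $k$ in which all sentences of the list that hold in $\CC$ are true. Then convergence of $F^s$ over $\CC$ implies convergence over every local field $K$ of characteristic zero, and the two are equivalent when $K\supseteq k$.
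\end{proof}

\end{document}
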